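# The coupling window of spiral wave chimeras in a slowly varying diffusive environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show spiral wave chimeras when Stuart–Landau oscillators communicate through a diffusive environment with a large time scale $\tau$, provided the coupling $K$ lies between two critical values. Here we determine the coupling window rigorously, for every shear $\alpha\neq0$. It is $K_*\le K<1$, with $K_*=2|\alpha|(\sqrt{1+\alpha^2}-|\alpha|)$. Inside it, chimeras with Archimedean arms live for a time at least proportional to $\tau$ times the system size. Below it, the environment field of every solution collapses in a time of order $\tau$, whatever the size. Above it, drift ends in a time of order one. For small $|\alpha|/K$ we further prove that, on a no-flux square of any size, the chimera lasts forever and withstands odd perturbations. Its core radius, rotation frequency and core frequency profile are obtained. All statements concern solutions of the original initial value problem.

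## I. INTRODUCTION

In a chimera state, identical and identically coupled oscillators divide into a synchronized and a desynchronized group [1,2] (see Ref. [3] for a review). The standard two-dimensional example is the spiral wave chimera (SWC), whose locked arms turn around a core of drifting oscillators. It was discovered by Kuramoto and Shima [4] and later realized with chemical oscillators [5].

The theory of SWCs rests mainly on stationary self-consistency equations for phase oscillators. Martens, Laing and Strogatz [6] obtained the core radius and rotation speed by a formal expansion in the phase lag, and stability has been studied in a continuum limit [7]. Existence proofs are available for ordinary spirals in $\lambda$–$\omega$ systems with small twist [8,9]. Jaramillo [10] proved existence for nonlocal coupling near a Hopf bifurcation, again with a coherent core.

Nonlocal coupling arises when a fast diffusing substance is eliminated, but chimeras also appear when that substance has its own dynamics [11,12]. Casagrande and Mikhailov [13] found coexisting slow and rapid uniform oscillations in a slow environment, and remarked on spirals with randomized cores. Yang, He and Li [14] simulated Stuart–Landau (SL) oscillators at $\tau=100$. For $\alpha=-0.2$ they found SWCs when $0.46\lesssim K\lesssim0.95$. They estimated the upper threshold as $K_c=1$ from the central oscillator, explained the core by forced synchronization, and left the breakdown at small $K$ open. Two questions remain. For which couplings does a slow environment support SWCs? Can these states last forever?

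In this work we answer the first question for every shear (Theorem 1). The lower threshold comes from an exact identity for the forced SL oscillator. We then answer the second when $|\alpha|/K$ is small (Theorem 2). No phase reduction or self-consistency ansatz is assumed. To our knowledge, neither result has been established in the literature on this model.

## II. SPIRAL WAVE CHIMERAS AT ARBITRARY SHEAR

### A. The model

The system of Ref. [14] is

$$
\partial_tW=W-(1+i\alpha)|W|^2W+K(S-W),\qquad \tau\,\partial_tS=W-S+D\nabla^2S, \tag{1}
$$

with $K>0$ and $\tau\ge1$. We measure length in units of $\sqrt D$ and work on $Q=(-L/2,L/2)^2$ with no-flux boundaries. The plane, $L=\infty$, is allowed throughout Sec. II. Polar coordinates are $(r,\vartheta)$.

Complex conjugation reverses $\alpha$, so we take $\alpha=-a<0$. Put

$$
\mu=1-K,\qquad \gamma=\sqrt{1+a^2},\qquad n=|W|^2,\qquad T=t/\tau .
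$$

Then

$$
\partial_tW=F(W,S):=\mu W-(1-ia)nW+KS,\qquad \partial_TS=(\nabla^2-1)S+W. \tag{2}
$$

Initial data always satisfy $|W_0|,|S_0|\le2$ and $\operatorname{Lip}S_0\le2$, where Lip is the spatial Lipschitz constant. The function $W_0$ need only be measurable. Data are *odd* if both fields change sign under $x\to-x$ for $x\ne0$. Oddness is preserved by the flow.

### B. Basic estimates and a measure of chimera strength

Every solution is global and satisfies

$$
|W|,|S|\le2,\qquad \operatorname{Lip}S\le4,\qquad |S(x,t)-S(x,t')|\le12\sqrt{|t-t'|/\tau}. \tag{3}
$$

Indeed, $|W|$ decreases at $|W|=2$ when $|S|\le2$. The bounds on $S$ follow from

$$
S(T)=e^{T(\nabla^2-1)}S_0+\int_0^Te^{(T-T')(\nabla^2-1)}W(T')\,dT' .
$$

Here the heat flow is Gaussian convolution of the evenly reflected function. The Gaussian has first absolute moment $\sqrt{\pi T}$, and its directional derivatives have $L^1$ norm $(\pi T)^{-1/2}$.

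The SL chimeras of Ref. [14] have a rapidly turning core and slow arms held by a field of order one. We measure these features as follows.

**Definition.** A solution is an *SWC of strength* $\sigma>0$ at time $t$ if there are a disc and a circle surrounding it such that:

- in the disc, $|W|\ge\sigma$ and $\partial_t\arg W\ge\sigma$;
- on the circle, $|S|\ge\sigma$, $\operatorname{Re}(W\bar S)>0$, $|\partial_t\arg W|\le\sigma/2$, and $S$ winds once around zero.

Thus the core slips continually relative to the arms. We ask for a strength that does not depend on $\tau$.

For $K<1$ write $W=\sqrt\mu\,ye^{i\varphi}$. Then

$$
\partial_ty=\mu(y-y^3)+\frac K{\sqrt\mu}\operatorname{Re}(Se^{-i\varphi}),\qquad
\partial_t\varphi=a\mu y^2+\frac K{\sqrt\mu\,y}\operatorname{Im}(Se^{-i\varphi}). \tag{4}
$$

**Lemma 1.** *Let $K<1$, let the data be odd, and put $r_d=\min(a,1)\mu^{3/2}/(64K)$. If $|x|\le r_d$ and $|W_0(x)|\ge\sqrt\mu/2$, then $|W|\ge\sqrt\mu/2$ and $\partial_t\arg W\ge a\mu/8$ at $x$ for all time.*

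*Proof.* Oddness and (3) give $K|S|\le4Kr_d=\min(a,1)\mu^{3/2}/16$. By (4), $\partial_ty>0$ at $y=1/2$, and $\partial_t\varphi\ge a\mu/4-a\mu/8$ for $y\ge1/2$. ∎

We also need the locked states of one oscillator. Under the forcing $S=se^{i\Omega t}$ they are $W=HS$, where

$$
H=\frac K{\xi-i\zeta},\qquad \xi=n-\mu,\qquad \zeta=an-\Omega,\qquad K^2|s|^2=n(\xi^2+\zeta^2). \tag{5}
$$

In the rotating frame the Jacobian has

$$
\text{trace}=2\mu-4n,\qquad \det=\xi(3n-\mu)+\zeta(\zeta+2an). \tag{6}
$$

For $\Omega=0$, let $M(s)$ be the equilibrium with $\xi\ge0$. If $K<1$, it is defined and linearly stable for $|s|\ge f_c:=a\mu^{3/2}/K$. If $K\ge1$, the last relation in (5) is strictly increasing in $n\geq0$. Then $M(s)$ is the only equilibrium, and it is continuous in $s$.

### C. Existence and characterization of the chimeras

Define

$$
K_*=2a(\gamma-a)=\frac{2a}{\gamma+a}<1,\qquad \Gamma=\frac{K(\gamma-a)}{2a\mu}. \tag{7}
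$$

For $K<1$, the inequalities $K<K_*$, $\Gamma<1$ and $K^2<4a^2\mu$ are equivalent. In Sec. II, the positive constants $c,C$ depend only on $a$ and $K$.

**Theorem 1.** *Let $a>0$.*

*(a) If $K_*\le K<1$, there are $\sigma,\tau_0>0$, depending only on $a$ and $K$, with the following property. For every $\tau\ge\tau_0$ and every sufficiently large $L\le\infty$, there are solutions that are SWCs of strength $\sigma$ throughout $0\le t\le c\tau L$. Their arms follow an outgoing Archimedean spiral, and their initial core phases are arbitrary apart from oddness.*

*(b) If $K<K_*$, every solution, for every $L$, satisfies*

$$
|S(x,t)|^2\le4e^{-2(1-\Gamma)t/\tau}+C\tau^{-1/3}. \tag{8}
$$

*(c) If $K\ge1$ and $\eta>0$, there are $\ell$ and $\tau_0$, independent of $L$, such that every solution with $\tau\ge\tau_0$ satisfies $|W-M(S)|\le\eta$ for $t\ge\ell$.*

Fix any strength $\sigma$ and take $\tau$ large. Part (b) excludes the arms after a time $O(\tau)$. Part (c) gives $|\partial_tW|\le C\eta$, whereas a core oscillator has $|\partial_tW|\ge\sigma^2$, so it excludes the core after a time $O(1)$. Hence **SWCs of fixed strength can outlive every multiple of $\tau$ exactly when $K_*\le K<1$.**

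*Proof of (a). Step 1: a wave train.* Try $S=f_\infty e^{i(\Omega t-kx_1)}$. The field equation requires $H=A+i\nu$, with $A=1+k^2$ and $\nu=\tau\Omega$. By (5),

$$
\xi=\frac{KA}{A^2+\nu^2},\qquad \zeta=\frac{K\nu}{A^2+\nu^2}.
$$

The relation $\zeta=a(\mu+\xi)-\Omega$ becomes

$$
p(\nu):=K\nu-aKA-(a\mu-\nu/\tau)(A^2+\nu^2)=0. \tag{9}
$$

At $k=0$ this is the cubic for uniform oscillations of Ref. [13]. For $k=0$ and $\tau=\infty$ we have $p=K\nu-a-a\mu\nu^2$. Its value at $\nu_1=K/(2a\mu)$ is $(K^2-4a^2\mu)/(4a\mu)\ge0$.

Finite $\tau$ increases $p(\nu_1)$ strictly. Therefore $p(\nu_1)>0$ for some $k\in(0,1/2]$, which may depend on $\tau$. Since $p(0)<0$, there is a root $\nu\in(0,\nu_1)$. For this root $\xi\ge c$, $n\le1$ and $c\le f_\infty\le1$, uniformly in $\tau$. Also $0<\Omega<a\mu$ for large $\tau$.

*Step 2: exact spiral arms.* Keep this $\Omega$. For $\xi>0$ we have $\zeta=a\xi+(a\mu-\Omega)>a\xi$. So $f=|s|$ increases with $\xi$, and $H$ is a smooth function of $f$ near $f_\infty$. Moreover,

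$$
\frac{d\operatorname{Im}H}{d\xi}=K\,\frac{a\xi^2-2\xi\zeta-a\zeta^2}{(\xi^2+\zeta^2)^2}<0 .
$$

Put $\lambda(f)=\operatorname{Re}H-1$ and $h(f)=\operatorname{Im}H-\nu$. The fields

$$
S=f(r)\exp i\Big(\Omega t+\vartheta-\int^rv\,dr\Big),\qquad W=H(f)S \tag{10}
$$

solve (2) provided

$$
f'=\rho f,\qquad \rho'=v^2-\rho^2-\lambda(f)-\frac\rho r+\frac1{r^2},\qquad v'=h(f)-2\rho v-\frac vr .
$$

At $r=\infty$ this system has the equilibrium $(f_\infty,0,k)$, with characteristic polynomial

$$
z^3+\big(4k^2+f_\infty\lambda'(f_\infty)\big)z-2kf_\infty h'(f_\infty).
$$

On the imaginary axis its real part is the nonzero constant term, so the equilibrium is hyperbolic.

The deviation $X$ from equilibrium obeys $X'=BX+O(|X|^2)+O(1/r)$ with $B$ hyperbolic. The bounded Green function of $d/dr-B$ decays exponentially. For large $r_0$, the resulting integral equation is therefore a contraction on a small ball of continuous functions on $[r_0,\infty)$ that vanish at infinity. This gives an exact solution (10) for $r\ge r_0$. It stays as close as we wish to the equilibrium and has $v\to k>0$.

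*Step 3: persistence.* Let $\mathcal A=\{r_0+2\le r\le L/2-2\}$. Multiply (10) by a smooth radial cutoff that equals one on $\mathcal A$ and vanishes for $r\le r_0$ and $r\ge L/2$. Call the result $(W^\circ,S^\circ)$. It is odd, and the cutoff can be chosen to respect our bounds on the data. It solves (2) on $\mathcal A$, and off $\mathcal A$ its residual in the field equation is bounded by $C$.

Take any odd data that agree with $(W^\circ,S^\circ)$ on $\mathcal A$ and have $|W_0|\ge\sqrt\mu/2$ for $r\le r_d$. Set

$$
J(x,T)=\sup_{T'\le T}|S-S^\circ|(x,T').
$$

At each point of $\mathcal A$, $W^\circ$ is an equilibrium in the rotating frame. It is uniformly exponentially stable, by (6) and $\xi\ge c$. Variation of constants gives $|W-W^\circ|\le CJ$ while $J$ is below a small constant. For larger $J$ the same inequality follows from (3). Off $\mathcal A$ we use $|W-W^\circ|\le4$.

Let $d(x)=\operatorname{dist}(x,Q\setminus\mathcal A)$ and $w=\max(e^{-d},w_0)$ with $0<w_0<1$. Since $\log w$ is 1-Lipschitz, $e^{T\nabla^2}w\le4e^{2T}w$. Duhamel's formula shows that $E(T)=\sup_xJ/w$ satisfies

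$$
E(T)\le Ce^T+C\int_0^Te^{T-T'}E(T')\,dT' .
$$

Applying Gronwall's inequality and letting $w_0\to0$, we obtain

$$
|S-S^\circ|+|W-W^\circ|\le Ce^{CT-d(x)}\qquad\text{on }\mathcal A. \tag{11}
$$

Where $d\ge C'(1+T)$, with $C'$ large, this error is below any prescribed constant. There $|S|\ge f_\infty/2$, $\operatorname{Re}(W\bar S)>0$, and $\partial_t\arg W$ is as close as we wish to $\Omega=O(1/\tau)$. On centred circles in this region, $S$ winds once.

For finite $L\ge8(r_0+2+C')$, the circle $r=L/4$ lies in this region until $T=L/(8C')$. On the plane, the circle $r=r_0+2+C'(1+T)$ always does. Lemma 1 supplies the core. ∎

### D. The lower critical coupling

The environment is sustained by the in-phase response $\operatorname{Re}(\bar SW)$. We bound its time average by the auxiliary function method [15], using a function that makes the bound exact.

Let $K<1$. First hold the field at a constant value $s$, and put $G=Ks$ and $N=(n-\mu)W$. Then $\partial_tW=-(1-ia)N+ia\mu W+G$, and so

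$$
\partial_t\frac{(n-\mu)^2}4=-|N|^2+\operatorname{Re}(\bar GN),\qquad
\partial_t\operatorname{Im}(\bar GW)=a\mu\operatorname{Re}(\bar GW)+\operatorname{Re}[(a+i)\bar GN].
$$

Define $\Phi=\operatorname{Im}(\bar GW)-\gamma(n-\mu)^2/4$. Complete the square, using $|\gamma-a+i|^2=2\gamma(\gamma-a)$, to get

$$
a\mu\operatorname{Re}(\bar GW)=\frac{\gamma-a}2|G|^2-\gamma\left|N-\frac{\gamma-a+i}{2\gamma}G\right|^2+\partial_t\Phi . \tag{12}
$$

Consequently

$$
\operatorname{Re}(\bar sW)\le\Gamma|s|^2+\frac{\partial_t\Phi}{a\mu K}. \tag{13}
$$

This holds along every trajectory, whether locked, drifting or transient. The constant $\Gamma$ is optimal, because the square in (12) vanishes at the locked state with $\xi=a\mu/\gamma$.

*Proof of Theorem 1(b).* Put $\ell=\tau^{1/3}$ and

$$
Y(x,t)=\frac1\ell\int_t^{t+\ell}|S(x,t')|^2\,dt' .
$$

By (3), $S(x,\cdot)$ changes by at most $12\tau^{-1/3}$ during this window. Apply (13) with $s=S(x,t)$. The variation of $S$ adds an error $O(\tau^{-1/3})$. Since $\Phi$ is bounded,

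$$
\frac1\ell\int_t^{t+\ell}\operatorname{Re}(\bar SW)\,dt'\le\Gamma Y+C\tau^{-1/3}.
$$

The field equation gives $(\partial_T-\nabla^2+2)|S|^2\le2\operatorname{Re}(\bar SW)$. Averaging over the window,

$$
\big(\partial_T-\nabla^2+2(1-\Gamma)\big)Y\le C\tau^{-1/3}.
$$

The maximum principle yields $Y\le4e^{-2(1-\Gamma)T}+C\tau^{-1/3}$. Finally, $|S|^2\le Y+C\tau^{-1/3}$, which proves (8). ∎

### E. Determination of $K_c$

*Proof of Theorem 1(c).* Now $\mu\le0$. For fixed $s$, the planar field $F(\cdot,s)$ has divergence $2\mu-4n$, which is negative except possibly at the origin. By Bendixson's criterion it has no periodic orbit.

Its only equilibrium $M(s)$ is linearly stable by (6), unless $\mu=s=0$. In that case $\partial_t|W|=-|W|^3$, so it is still asymptotically stable. By the Poincaré–Bendixson theorem, $M(s)$ attracts the whole invariant disc $|W|\le2$.

Continuous dependence and compactness of $\{|s|\le2\}$ give a single time $\ell$ at which every such frozen flow maps this disc to within $\eta/2$ of $M(s)$. On $[t-\ell,t]$, compare the true oscillator with the frozen flow for $s=S(x,t)$. By (3) and Gronwall's inequality they differ by $O(\tau^{-1/2})$, which is below $\eta/2$ for large $\tau$. ∎

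Together with part (a), this shows that the estimate $K_c=1$ of Ref. [14] is exact for every shear.

## III. PERMANENT SPIRAL WAVE CHIMERAS

Estimate (11) allows the core to grow. We now show that it stays confined for all time when $\varepsilon=a/K$ is small. In this section $L<\infty$ is fixed, and constants are **independent of $K$, $a$ and $\tau$** unless stated otherwise. We write $\langle\psi_1,\psi_2\rangle=\operatorname{Re}\int_Q\bar\psi_1\psi_2$.

### A. The vortex at zero shear

For $K\in[0,1]$ and $f\ge0$, let $m(f)$ be the largest root of $m^3-\mu m=Kf$. Then

$$
m(1)=1,\qquad \frac{fm'}m=\frac{m^2-\mu}{3m^2-\mu}\in[0,\tfrac13]. \tag{14}
$$

So $m(f)$ lies between $1$ and $f^{1/3}$. The response at zero shear is $M_0(s)=g(|s|)s$, with $g=m/f$ and $M_0(0)=0$. By (14), $\kappa:=-fg'$ lies in $[2g/3,g]$. Differentiating (14) once more, we also have

$$
|D^jM_0(s)|\le C|s|^{-j}\qquad(j=1,2,\quad0<|s|\le2). \tag{15}
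$$

**Lemma 2.** *For each $K\in[0,1]$ there is an odd no-flux solution $S_*$ of $(1-\nabla^2)S_*=M_0(S_*)$ with $|S_*|\le1$ and $\operatorname{Lip}S_*\le1$. It winds once around the origin, and uniformly in $K$,*

$$
|S_*|\ge cr,\qquad S_*=b\,re^{i\vartheta}+o(r)\quad(r\to0),\qquad c\le b\le1 . \tag{16}
$$

*The symmetric operator $\mathcal L=1-\nabla^2-DM_0(S_*)$ annihilates $iS_*$. For every odd $\psi\in H^1$ with $\langle\psi,iS_*\rangle=0$,*

$$
\langle\psi,\mathcal L\psi\rangle\ge c\|\psi\|_2^2. \tag{17}
$$

*Proof.* Minimize

$$
\mathcal E(S)=\int_Q\Big[\tfrac12|\nabla S|^2+\tfrac12|S|^2-\int_0^{|S|}m(f)\,df\Big]
$$

over $S=u_1+iu_2$, where $u_1$ is odd in $x_1$ and even in $x_2$, and $u_2(x_1,x_2)=u_1(x_2,x_1)$. The potential grows subquadratically, so a minimizer $S_*$ exists. It is nonzero, since $m\ge f^{1/3}$ for $f\le1$ makes $\mathcal E$ negative on small multiples of a bounded test function. Replacing $u_1$ by $|u_1|\operatorname{sign}x_1$, we may assume $u_1\ge0$ for $x_1>0$.

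The subtracted potential is convex in $S$, with subgradient $M_0(S)$. Hence $S_*$ also minimizes $\frac12\|S\|_{H^1}^2-\langle M_0(S_*),S\rangle$ in the same class, which gives the equation. Elliptic regularity makes $S_*$ bounded. Then $\|S_*\|_\infty\le m(\|S_*\|_\infty)$ forces $|S_*|\le1$. The heat kernel estimate used for (3) gives $\operatorname{Lip}S_*\le1$.

These minimizers, over all $K\in[0,1]$, are bounded in $W^{2,3}$. As $\mathcal E$ is continuous in $K$, they form a compact subset of $C^1$. For $x_1>0$ we have $(1-\nabla^2)u_1\ge0$. After even reflection across the outer edges, the strong maximum principle and Hopf's lemma show that $u_1/x_1$ extends to a positive continuous function on $\bar Q$. Compactness makes its lower bound uniform. This proves (16) and the winding statement.

With $g$ and $\kappa$ evaluated at $|S_*|$,

$$
\langle\psi,\mathcal L\psi\rangle=\int_Q\Big[|\nabla\psi|^2+(1-g)|\psi|^2+\kappa\,\frac{[\operatorname{Re}(\bar S_*\psi)]^2}{|S_*|^2}\Big].
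$$

This form is continuous on $H^1$, since $g,\kappa\le C/r\in L^{3/2}$. We use a ground state factorization, a familiar device for Ginzburg–Landau vortices [16]. For real $w$ that is odd in $x_j$,

$$
\int_Q\big[|\nabla w|^2+(1-g)w^2\big]\ge\int_Qu_j^2\,|\nabla(w/u_j)|^2 . \tag{18}
$$

For smooth $w$ vanishing near $x_j=0$, this is an equality, obtained by testing the equation for $u_j$ with $w^2/u_j$. Density and Fatou's lemma give the general case.

Each real component of an odd $\psi$ is the sum of a part odd in $x_1$ and even in $x_2$, and a part with the opposite parities. Since $g$ is even in both variables, the two parts do not interact in the left side of (18). Thus the form is nonnegative.

If it vanishes, then $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$ are linear combinations of $u_1,u_2$, and $u_1\operatorname{Re}\psi+u_2\operatorname{Im}\psi=0$. The functions $u_1^2,u_1u_2,u_2^2$ are linearly independent, as one sees on the axes. Therefore $\psi$ is a real multiple of $iS_*$.

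Finally, suppose (17) fails along a sequence of couplings and functions with $\|\psi\|_2=1$. These functions are bounded in $H^1$. Along a subsequence they converge weakly in $H^1$ and strongly in $L^6$, while the vortices converge in $C^1$ and the coefficients in $L^{3/2}$. The limit is a nonzero null vector orthogonal to $iS_*$, a contradiction. ∎

### B. Core radius and frequencies

For $0<K<1$ define

$$
r_c=\frac{f_c}b=\frac{a(1-K)^{3/2}}{Kb},\qquad \Lambda=\frac{\int_Qm(|S_*|)^4}{\int_Q|S_*|^2}\ge1 .
$$

**Theorem 2.** *Fix $L<\infty$ and $\eta\in(0,1/2)$. There are $\varepsilon_0,\delta_0,C>0$ such that, whenever $0<K<1$ and $0<\varepsilon=a/K\le\varepsilon_0$, the following holds for some $\tau_0,\eta_0>0$ depending also on $a$ and $K$.*

*Let $\tau\ge\tau_0$. Take odd data, with $S_0\in C^1$ satisfying the boundary condition, such that*

- *$\operatorname{Lip}(S_0-S_*)\le\delta_0$;*
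- *$|W_0-M(S_0)|\le\eta_0$ for $r\ge(1+\eta)r_c$;*
- *$|W_0|\ge\sqrt\mu/2$ for $r\le(1-\eta)r_c$.*

*Then the solution is an SWC for all $t\ge0$, with a strength independent of $\tau$. There is a phase $\theta(T)$ with these properties.*

*(a) The quantity $\delta(T)=\operatorname{Lip}(e^{-i\theta}S-S_*)$ satisfies $\delta\le C(\delta_0+\varepsilon^{2/3})$ for all $T$, and $\limsup_{T\to\infty}\delta\le C\varepsilon^{2/3}$.*

*(b) Every oscillator with $r\ge(1+\eta)r_c$ stays locked, in the sense that $\arg W-\theta$ is bounded. Moreover,*

$$
\limsup_{T\to\infty}|\theta'(T)/\varepsilon-\Lambda|\le C\varepsilon^{1/3}.
$$

*(c) Every oscillator with $r\le(1-\eta)r_c$ drifts forever. All limit points of $\arg W(x,t)/t$ as $t\to\infty$ lie within $\eta a\mu$ of*

$$
a\mu\sqrt{1-r^2/r_c^2}. \tag{19}
$$

The arms therefore rotate at a frequency close to $-\alpha\Lambda/(K\tau)$. The core frequencies are much larger and vary with the radius, so the core also dephases internally.

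### C. Analysis of their formation

We now prove Theorem 2. The division into locked and drifting oscillators follows the picture of Refs. [4,6,14]. The task is to show that it is preserved by the dynamics.

*Step 1: the locked response.* For $f=|s|\ge f_c$ write $M(s)=|M|e^{i\chi}s/f$, with $0<\chi\le\pi/2$. Equation (5) gives

$$
|M|=m(f\cos\chi),\qquad \sin\chi=\varepsilon|M|^3/f .
$$

By (14), $m(f)\cos\chi\le|M|\le m(f)$. Also $1-\cos\chi\le\sin^2\chi$. Hence, for $f\le2$,

$$
|M-M_0|\le C\min(1,\varepsilon/f),\qquad M-M_0=i\varepsilon\,m(f)^4\frac s{f^2}+O(\varepsilon^2/f^2). \tag{20}
$$

Next suppose $|S(x,t)|\ge f_c$ on some interval starting at $t=0$, and put $\Delta(t)=|W-M(S)|(x,t)$. The equilibria $M(s)$, $f_c\le|s|\le2$, are uniformly exponentially stable and Lipschitz in $s$. So there is a time $\ell$ over which each frozen flow halves small distances to its equilibrium. By (3) and Gronwall's inequality,

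$$
\Delta(t+\ell)\le\tfrac12\Delta(t)+C_{a,K}\tau^{-1/2}
$$

whenever $\Delta(t)$ is small. Iterating, we obtain

$$
\Delta(t)\le C_{a,K}\big(\Delta(0)+\tau^{-1/2}\big) \tag{21}
$$

on the whole interval. We choose $\eta_0$ and $\tau_0$ to make this as small as needed, and in particular at most $\varepsilon^2$.

*Step 2: the force on the vortex.* As is usual for orbital stability [17], write

$$
S=e^{i\theta}(S_*+\psi),\qquad \theta=\arg\int_QS\bar S_* .
$$

Then $\langle\psi,iS_*\rangle=0$. Oddness gives $|\psi|\le\delta r$. The function $\delta(T)$ is continuous, and $\delta(0)\le C\delta_0$.

By (16), we can choose $\delta_1$ and $\varepsilon_0$ so small that $\delta\le\delta_1$ implies

$$
|\psi|\le\tfrac12|S_*|,\qquad |S|\ge f_c\ \text{ for }r\ge(1+\eta)r_c,\qquad |S|\le f_c\ \text{ for }r\le(1-\eta)r_c. \tag{22}
$$

Near the origin this uses $S_*=bre^{i\vartheta}+o(r)$. Away from it, it uses $|S_*|\ge cr$ and $f_c\le\varepsilon$.

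Consider an interval $[0,T_1]$ on which $\delta\le\delta_1$, and put $P=e^{-i\theta}(W-M_0(S))$. For $r\ge(1+\eta)r_c$ we use (20) and (21). The remaining disc has radius $O(\varepsilon)$, and there we use only (3). The result is

$$
|P|\le C\min(1,\varepsilon/r)+\varepsilon^2,\qquad \|P\|_3\le C\varepsilon^{2/3}. \tag{23}
$$

In particular, the estimate requires no knowledge of the core phases.

*Step 3: stability for all time.* The field equation reads

$$
\partial_T\psi=-\mathcal L\psi-i\theta'(S_*+\psi)+Z+P, \tag{24}
$$

where $Z=M_0(S_*+\psi)-M_0(S_*)-DM_0(S_*)\psi$. The bounds (15), (16) and $|\psi|\le\delta r$ give $|Z|\le C\delta^2$ pointwise, despite the singularity of $M_0$ at zero.

Pairing (24) with $iS_*$ gives

$$
\theta'\big(\|S_*\|_2^2+\langle\psi,S_*\rangle\big)=\langle Z+P,iS_*\rangle. \tag{25}
$$

Thus $|\theta'|\le C(\delta^2+\varepsilon^{2/3})$. Pairing with $\psi$ removes the $\theta'$ term, and (17) gives

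$$
\frac d{dT}\|\psi\|_2\le-c\|\psi\|_2+C(\delta^2+\varepsilon^{2/3}). \tag{26}
$$

To recover $\delta$, apply Duhamel's formula to (24) with the generator $\nabla^2-1$. We have $|DM_0(S_*)|\le C/r$ and

$$
\|\nabla e^{T\nabla^2}\|_{L^3\to L^\infty}\le C(1+T^{-5/6}).
$$

Therefore

$$
\delta(T)\le e^{-T}\delta(0)+C\int_0^Te^{-s}(1+s^{-5/6})\big[\|\psi/r\|_3+\delta^2+\varepsilon^{2/3}\big](T-s)\,ds. \tag{27}
$$

Splitting $Q$ at any radius $R$ shows that $\|\psi/r\|_3^3\le\pi R^2\delta^3+R^{-3}L\delta\|\psi\|_2^2$. Hence, for every $\beta>0$,

$$
\|\psi/r\|_3\le\beta\delta+C_\beta\|\psi\|_2 .
$$

Take $\beta$ small and combine (26) with (27). For $\bar\delta=\sup_{[0,T_1]}\delta$ we obtain

$$
\bar\delta\le C\big(\delta(0)+\bar\delta^2+\varepsilon^{2/3}\big).
$$

Decrease $\delta_1$ so that the quadratic term can be absorbed. Then decrease $\delta_0$ and $\varepsilon_0$ so that $\bar\delta\le\delta_1/2$. By continuity, $\delta$ never reaches $\delta_1$, and all the estimates hold forever. Taking upper limits in (26) and (27) removes the initial data and gives $\limsup\delta\le C\varepsilon^{2/3}$. This proves (a).

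*Step 4: the arms.* By (21) and (22), each oscillator with $r\ge(1+\eta)r_c$ stays close to $M(S)$, and $\arg S-\theta$ is bounded there. So it remains locked.

Insert the expansion (20) into (25). Its remainder and the tracking error contribute $O(\varepsilon^2)$. The disc $r<(1+\eta)r_c$ contributes $O(\varepsilon^3)$. Since $|\psi|\le C\delta|S_*|$,

$$
\langle P,iS_*\rangle=\varepsilon\,(1+O(\delta))\int_Qm(|S_*|)^4+O(\varepsilon^2).
$$

Thus $\theta'=\varepsilon\Lambda+O(\varepsilon\delta+\delta^2+\varepsilon^2)$, and (b) follows from (a).

On the circle $r=L/4$ the lag $\chi$ is $O(\varepsilon)$, the field winds once, and $|\partial_tW|\le C\Delta$ is as small as we wish. Lemma 1 applies in the core, because $r_d=f_c/64\le(1-\eta)r_c$. So the solution is an SWC at all times.

*Step 5: the core.* For $r\le(1-\eta)r_c$, (22) gives $K|S|\le a\mu^{3/2}$. Equations (4) become

$$
\partial_ty=\mu\,[\,y-y^3+O(a)\,],\qquad \partial_t\varphi=a\mu\Big[y^2+\frac{\operatorname{Im}(Se^{-i\varphi})}{f_c\,y}\Big].
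$$

Since $a\le\varepsilon$, the bound $y\ge1/2$ is preserved, and eventually $y=1+O(\varepsilon)$. By (a) and (16), at late times

$$
S/f_c=(r/r_c)\,e^{i(\theta+\vartheta)}+o(1),
$$

where $o(1)$ tends to zero uniformly as $\varepsilon\to0$. Enlarge $\tau_0$ so that $|\theta'|/\tau\le\varepsilon a\mu$. Then $\Theta=\varphi-\theta-\vartheta$ obeys

$$
\partial_t\Theta=a\mu\,[\,1-(r/r_c)\sin\Theta+o(1)\,].
$$

The Adler equation $\dot\Theta=\omega-\varrho\sin\Theta$, with $\omega>\varrho\geq0$, has mean speed $\sqrt{\omega^2-\varrho^2}$. Comparison with this equation from above and below proves (c) for small $\varepsilon_0$. ∎

## IV. DISCUSSION AND CONCLUSION

The results go beyond the simulations of Ref. [14] in two respects. First, both ends of the coupling window are determined for every shear, and failure outside the window is proved for all initial data of the stated size. The value $K_*$ is the large-$\tau$ limit of the fold of the slow uniform oscillation found in Ref. [13]. Identity (12) shows that it is also a threshold for every nonuniform, time-dependent solution.

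Second, Theorem 2 gives SWCs that persist forever in the original equations. On a fixed square, and for $|\alpha|<\varepsilon_0$, the set of couplings that support permanent SWCs at all large $\tau$ contains $[|\alpha|/\varepsilon_0,1)$ and is contained in $[K_*,1)$. Since $K_*=2|\alpha|+O(\alpha^2)$, its upper end is exact and its lower end is determined up to a factor depending on the square.

For $\alpha=-0.2$, Eq. (7) gives $K_*\approx0.328$. This separates the two unstable runs reported in Ref. [14]. At $K=0.20$ their initial chimera shrank and nearly vanished, as Theorem 1(b) would suggest. At $K=0.35$ it first expanded and broke up only later. The theorems concern large $\tau$, so this comparison is a consistency check and not a proof at $\tau=100$.

Several questions remain open:

- Permanence with a confined core is proved only for small $|\alpha|/K$, where the arms on a fixed square are weakly curved. The constant $\varepsilon_0$ is not explicit.
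- Stability is proved only within the odd class.
- The observed stability boundary $K\approx0.46$ lies inside our window and is not derived here.
- Theorem 1(b) does not exclude rapid chimeras whose field tends to zero as $\tau\to\infty$. Such states lie outside our definition.

In summary, a slow diffusive environment supports long-lived SWCs of fixed strength precisely for $2|\alpha|(\sqrt{1+\alpha^2}-|\alpha|)\le K<1$. When the shear is small relative to the coupling, these states can be permanent and are stable against odd perturbations.

## REFERENCES

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] O. E. Omel'chenko, Nonlinearity **31**, R121 (2018).

[4] Y. Kuramoto and S. Shima, Prog. Theor. Phys. Suppl. **150**, 115 (2003); S. Shima and Y. Kuramoto, Phys. Rev. E **69**, 036213 (2004).

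[5] J. F. Totz, J. Rode, M. R. Tinsley, K. Showalter, and H. Engel, Nat. Phys. **14**, 282 (2018).

[6] E. A. Martens, C. R. Laing, and S. H. Strogatz, Phys. Rev. Lett. **104**, 044101 (2010).

[7] O. E. Omel'chenko, M. Wolfrum, and E. Knobloch, SIAM J. Appl. Dyn. Syst. **17**, 97 (2018).

[8] N. Kopell and L. N. Howard, Adv. Appl. Math. **2**, 417 (1981).

[9] M. Aguareles, I. Baldomá, and T. M.-Seara, arXiv:2306.02191.

[10] G. Jaramillo, arXiv:2401.15226.

[11] C. R. Laing, Phys. Rev. E **92**, 050904(R) (2015).

[12] B.-W. Li and H. Dierckx, Phys. Rev. E **93**, 020202(R) (2016).

[13] V. Casagrande and A. S. Mikhailov, Physica D **205**, 154 (2005).

[14] L. Yang, Y. He, and B.-W. Li, arXiv:2111.02616.

[15] I. Tobasco, D. Goluskin, and C. R. Doering, Phys. Lett. A **382**, 382 (2018); C. R. Doering and A. McMillan, arXiv:2008.07856.

[16] R. Ignat, L. Nguyen, V. Slastikov, and A. Zarnescu, Ann. Sci. Éc. Norm. Supér. **53**, 589 (2020).

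[17] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981).
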